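# Local Realism for $K^0\bar K^0$ pairs at Eberhard's and Tsirelson's limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare local realism with quantum mechanics for kaon pairs from $\phi$ decay, without any assumption on how decays and detections depend on the hidden variables. Two approaches are followed, at first neglecting $CP$ violation. The first needs no strangeness measurement: each observer inserts or removes a thin slab of matter and counts two-pion decays. Local realism is contradicted for every counting efficiency above $2/3$, the lowest threshold possible for the inequality used. The second approach measures strangeness or lifetime behind fixed absorbers. The Clauser–Horne combination, which local realism confines to $[-1,0]$, then approaches the quantum limit $-1.207$. Earlier values were $-1.087$ with renormalized probabilities and $-1.14$ without. We also prove that the second test, and a modified form of the first, remain violated when $CP$ violation is included. As in earlier proposals, the apparatus is idealized.

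## I. Historical Introduction

The argument of Einstein, Podolsky and Rosen (EPR) [1] suggested that quantum mechanics might be completed by additional variables. Bell [2] proved that no local completion can reproduce all its predictions, and the inequalities of Ref. [3] brought the question to the laboratory. Two limits govern such tests. Tsirelson [4] found the largest violation that quantum mechanics allows. Eberhard [5] found that the detection efficiency must exceed $2/3$, a threshold approached with weakly entangled states. Loophole-free experiments with spins and photons followed in 2015 [6].

Proposals with neutral kaons have stayed away from both limits. Garbarino, and Dalitz and Garbarino [7], considered strangeness measurements at four times. They obtained $\mathcal S=-1.087$ for a combination with local range $[-1,0]$, and a 20% discrepancy in the strangeness asymmetry. Their Bell test uses probabilities normalized to the pairs that survive until the chosen times. This requires a supplementary assumption, because hidden variables may also govern the decays [8].

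Regeneration offers other possibilities. Eberhard [9] proposed counting kaons behind removable thick slabs. His test leaves open local models in which some kaons regenerate far more often than the average. Thin regenerators followed by strangeness measurements give effects of a few percent at most [10].

The largest violation known to us without supplementary assumptions is that of Bramon and Garbarino [11], equivalent to $\mathcal S=-1.14$. They prepare the pair with a fixed thin regenerator and then choose between strangeness and lifetime measurements. The Hardy-type version of their test [12] needs a strangeness detection efficiency above 2.3%, even if all decay products are detected [13]. The available efficiencies have been estimated as below 1% for strangeness and about 90% for lifetime [14].

Later work obtained $\mathcal S\simeq-1.04$ in vacuum with arbitrary initial states, or replaced the local bound by one derived from separable quantum states [15]. A recent proposal for colliders also adds an assumption on the acceptance [16].

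In this paper we show that pairs from $\phi$ decay can approach both limits. We use the preparation of Ref. [11], the removable slabs of Ref. [9], the weakly entangled states of Eberhard and Hardy [5,17], and the idea of filtering before the choice of settings [18]. What is new is the kaon arrangements that reach the two limits, and the estimates that include $CP$ violation.

## II. EPR's argument and Local Realism for $\phi\to K^0\bar K^0$

Assuming $CPT$ invariance, the mass eigenstates are $|S\rangle,|L\rangle=p|K^0\rangle\pm q|\bar K^0\rangle$. The strangeness operator $\Sigma$ exchanges them:

$$\Sigma|S\rangle=|L\rangle,\qquad \Sigma|L\rangle=|S\rangle .$$

Until Sec. VII we neglect $CP$ violation, as in Refs. [7,11]. Then $\langle S|L\rangle=0$, and $K_L$ does not decay into two pions. The pair is created in the state

$$|\phi\rangle=\frac1{\sqrt2}\left(|LS\rangle-|SL\rangle\right).\tag{1}$$

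The first letter refers to the left side (1) and the second to the right side (2).

Matter conserves strangeness. A slab crossed in a time much shorter than $\tau_S$ therefore acts on the transmitted wave, up to a phase, as

$$\sqrt t\,(1+r\Sigma),\qquad t\,|1\pm r|^2\le1 .\tag{2}$$

For a thin slab the regeneration amplitude $r$ is proportional to the thickness, with $|r|\sim10^{-3}$ per millimetre [11]. Its phase $\varphi$ is fixed by the material. The transmission $t$ tends to 1 as the thickness vanishes.

Each experiment below has three steps on side $j$.

1. The kaon travels through fixed apparatus up to a proper time $\tau_j$. A *ready* signal records that it has neither decayed nor been lost.
2. One of two settings is then chosen at random.
3. Within a further time $T_j$, a counter clicks or does not click.

The ready signal precedes the choice, and no ready pair is discarded afterwards.

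For kaons flying back to back with speed $v$, the two sides are space-like separated if

$$\frac{\max_j(\tau_j+T_j)}{\min_j\tau_j}<\frac{1+v}{1-v}.\tag{3}$$

The right-hand side is $1.55$ for $\phi$ decay. It is about 12 for $p\bar p$ annihilation at rest and about 37 for $J/\psi$ decay, which also produce the state (1).

In the quantum calculations we take the ready signal to be perfect and the switching to be instantaneous. We also assume that the counters reject kaons scattered out of the beam by a slab. None of these idealizations enters the local realistic bounds.

EPR's reasoning explains the first experiment, in Hardy's form [17]. Let the settings be "slab in" and "slab out". Suppose that a click on either side with the slab in guarantees a click on the other side with the slab out. Suppose also that double clicks occur with both slabs in. For those pairs both slab-out clicks are elements of reality, so double clicks must also occur with both slabs out. We now construct a state for which they are almost absent.

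## III. Quantum-mechanical evolution

A free flight of duration $\tau$ multiplies $|L\rangle$ by $e^{-im_L\tau-\Gamma_L\tau/2}$. It multiplies $|S\rangle$ by the same factor times

$$z(\tau)=e^{(i\Delta m-\Delta\Gamma/2)\tau},$$

where $\Delta m=m_L-m_S$ and $\Delta\Gamma=\Gamma_S-\Gamma_L$. With $\Delta m=0.474\,\Gamma_S$ and $\Gamma_S=571\,\Gamma_L$, half an oscillation gives

$$z(\pi/\Delta m)=-g,\qquad g\simeq0.0366 .$$

Following Ref. [11], fix a thin regenerator $(r_0,t_0)$ next to the source, on the left. Writing $z_j=z(\tau_j)$, the ready component of the state is, up to a phase,

$$\sqrt{\tfrac12t_0e^{-\Gamma_L(\tau_1+\tau_2)}}\;\Big[z_2|LS\rangle-z_1|SL\rangle-r_0|LL\rangle+r_0z_1z_2|SS\rangle\Big].\tag{4}$$

Let the removable slabs have parameters $(r_1,t_1)$ and $(r_2,t_2)$, and impose

$$z_1=-r_0r_1,\qquad z_2=r_0r_2 .\tag{5}$$

These conditions can be met with any single regenerating material. For every large integer $n$, take

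$$\tau_2=\frac{2\varphi+2\pi n}{\Delta m},\qquad \tau_1=\tau_2+\frac{\pi}{\Delta m},\qquad |r_0|=|r_2|=|z_2|^{1/2},\qquad r_1=g\,r_2 .\tag{6}$$

The bracket in Eq. (4) then becomes

$$-r_0\Big[\big(|L\rangle-r_1|S\rangle\big)\big(|L\rangle-r_2|S\rangle\big)-\Theta\,|SS\rangle\Big],\qquad \Theta=(1-r_0^2)\,r_1r_2 .\tag{7}$$

A click is a detected two-pion decay within a time $T$ after the slab position. Its operator is $e\,|S\rangle\langle S|$, where the overall efficiency $e$ includes the branching ratio and the factor $1-e^{-\Gamma_ST}$. Absorption, other decay modes and late decays all count as no click.

The identity

$$(1+r\Sigma)\big(|L\rangle-r|S\rangle\big)=(1-r^2)|L\rangle$$

shows that the product term in Eq. (7) cannot give a click behind an inserted slab. Only the term $\Theta|SS\rangle$ then contributes, and each inserted slab multiplies its $K_S$ amplitude by $\sqrt{t_j}$. With both slabs out, the relevant coefficient is $r_1r_2-\Theta=r_0^2r_1r_2$.

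Define

$$W=\tfrac12t_0e^{-\Gamma_L(\tau_1+\tau_2)}|r_0\Theta|^2,\qquad \kappa=\left|\frac{r_0^2}{1-r_0^2}\right|^2 .$$

Let $P$ be the probability of two ready signals and a double click. Let $P_j$ be the probability of two ready signals and a click on side $j$. Per produced pair, we obtain

$$\begin{aligned}
P(\mathrm{in},\mathrm{in})&=e^2t_1t_2W, & P(\mathrm{out},\mathrm{out})&=e^2\kappa W,\\
P(\mathrm{in},\mathrm{out})&=e^2t_1W, & P(\mathrm{out},\mathrm{in})&=e^2t_2W,\\
P_1(\mathrm{in})&=e\,t_1W, & P_2(\mathrm{in})&=e\,t_2W .
\end{aligned}\tag{8}$$

## IV. Local realistic predictions

Let the hidden variables $\lambda$ have a distribution $\mu$ independent of the settings. Let $h(\lambda)$ be the probability of two ready signals. It cannot depend on the settings, because each signal precedes the nearby choice and lies outside the future light cone of the distant one. For settings $x$ and $y$, locality gives

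$$P(x,y)=\int d\mu\;h(\lambda)\,p_1(x,\lambda)\,p_2(y,\lambda),\qquad P_1(x)=\int d\mu\;h(\lambda)\,p_1(x,\lambda),$$

and similarly for $P_2$. The functions $p_j\in[0,1]$ are arbitrary. Decay times, decay modes, regeneration, absorption and detection may thus all depend on $\lambda$.

For numbers in $[0,1]$,

$$-1\le ab+ab'+a'b-a'b'-a-b\le0 .$$

This is the Clauser–Horne lemma [3]. Multiplying by $h$ and integrating, we find that

$$J\equiv P(x,y)+P(x,y')+P(x',y)-P(x',y')-P_1(x)-P_2(y)$$

satisfies

$$-1\le\mathcal S\equiv J/P_{\rm ready}\le0 .\tag{9}$$

Unlike the normalization of Ref. [7], the denominator is the same for all settings.

We also recall why the efficiency $2/3$ cannot be lowered [5]. Suppose every quantum click operator is at most $e$ times the identity. Then each joint probability is at most $e$ times either of its single probabilities. With $m=\min\{P_1(x),P_2(y)\}$,

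$$J\le e\,m-(1-e)\,[P_1(x)+P_2(y)]\le(3e-2)\,m .\tag{10}$$

No state and no measurements give $J>0$ if $e\le2/3$.

## V. Compatibility between local realism and quantum mechanics

Take $x=y=\mathrm{in}$ and $x'=y'=\mathrm{out}$. Equation (8) gives

$$J_{QM}=eW\big[e\,(t_1+t_2+t_1t_2-\kappa)-t_1-t_2\big].$$

The upper bound in Eq. (9) is therefore violated exactly when

$$e>\frac{t_1+t_2}{t_1+t_2+t_1t_2-\kappa}.\tag{11}$$

Now let $n$ grow in Eq. (6), with $T$ and $e$ fixed. All three slabs become thin, so $t_j\to1$ and $\kappa\to0$. The right-hand side of Eq. (11) tends to $2/3$. The left-hand side of Eq. (3) tends to 1, so the locality condition holds at a symmetric $\phi$-factory. This proves our first result.

*Neglecting $CP$ violation, for every efficiency $e>2/3$ and arbitrarily thin slabs, the two-pion counts of pairs from $\phi$ decay are incompatible with every local realistic theory. No strangeness measurement is needed. By Eq. (10), the threshold is optimal for the inequality $J\le0$.*

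The relative discrepancy is large. In the thin limit, a local model that reproduces the other five probabilities of Eq. (8) must obey

$$\frac{P(\mathrm{out},\mathrm{out})}{P(\mathrm{in},\mathrm{in})}\ge3-\frac2e .$$

For $e=0.9$ the bound is $7/9$, whereas quantum mechanics gives approximately $|r_0|^4$. The absolute rate, however, is very small: $W\sim10^{-15}$ for $|r_0|=|r_2|=10^{-2}$.

## VI. Bell's inequalities with strangeness measurements

We turn to the size of the violation. As in Ref. [11], each observer now chooses between an ideal strangeness measurement, $X=\Sigma$, and a lifetime measurement, $Z=|S\rangle\langle S|-|L\rangle\langle L|$. Define

$$C=Z\otimes Z+Z\otimes X+X\otimes Z-X\otimes X .$$

Calling the outcome $+1$ a click gives $\mathcal S=(\langle C\rangle-2)/4$. Exchanging the outcomes on one side gives $\mathcal S=-(\langle C\rangle+2)/4$, which is the form we quote.

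### The limit of the earlier preparation

At late times the $|SS\rangle$ term of Eq. (4) disappears, and this limits the violation. For $C$, and for any of its relabelings,

$$C^3=8C,\qquad \langle SS|C|SS\rangle=\pm1,\qquad \langle SS|C^2|SS\rangle=4 .$$

The eigenvectors with eigenvalues $\pm2\sqrt2$ have projectors $C(C\pm2\sqrt2)/16$, so neither is orthogonal to $|SS\rangle$. A nonzero extremum $c$ of $\langle C\rangle$ on the states orthogonal to $|SS\rangle$ must therefore satisfy $\langle SS|(c-C)^{-1}|SS\rangle=0$. Since

$$(c-C)^{-1}=\frac{c^2+cC+C^2-8}{c\,(c^2-8)},$$

this condition reads $c^2\pm c-4=0$. Hence

$$|\langle C\rangle|\le\frac{1+\sqrt{17}}2\simeq2.56,\qquad \mathcal S\ge-1.141 .\tag{12}$$

This is the value reached in Ref. [11]. To exceed it, one must restore a $K_SK_S$ component.

We do so with fixed semi-transparent absorbers, placed just before the ready signals. We take them to be purely absorptive, so that $0<r<1$ in Eq. (2). The $\bar K^0$ amplitude is then reduced by $(1-r)/(1+r)$ relative to the $K^0$ amplitude. They require the same idealization of very dense matter as an ideal strangeness measurement.

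### One absorber

Take $\tau_1=\tau_2$ large and $r_0/z_2=2/3$. The time fixes the phase of this ratio, and the regenerator thickness fixes its modulus. Up to a term of order $|z_2|^2$, the state (4) is proportional to $|SL\rangle-|LS\rangle+\frac23|LL\rangle$.

An absorber with $r=1/3$ on the right turns it into

$$\frac1{\sqrt{148}}\big(3|SS\rangle+9|SL\rangle-7|LS\rangle+3|LL\rangle\big).$$

The correlations $ZZ$, $ZX$, $XZ$ and $XX$ are respectively $-112$, $96$, $-96$ and $-108$, each divided by 148. Reversing the sign of $Z$ on the right gives

$$\langle C\rangle=\frac{103}{37}\simeq2.78,\qquad \mathcal S\simeq-1.196 .\tag{13}$$

This absorber transmits $\bar K^0$ one quarter as often as $K^0$. If $K^0$ passes unattenuated, the ready fraction at $\tau_2\simeq11\tau_S$ is about $10^{-5}$, comparable to that of Ref. [11].

### Two absorbers

Let $\beta=\pi/8$, and consider the state

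$$|\Psi\rangle=\frac1{\sqrt2}\Big[\cos\beta\,\big(|SS\rangle-|LL\rangle\big)+\sin\beta\,\big(|SL\rangle+|LS\rangle\big)\Big].$$

It has $\langle ZZ\rangle=-\langle XX\rangle=\cos2\beta$ and $\langle ZX\rangle=\langle XZ\rangle=\sin2\beta$, so $\langle C\rangle=2\sqrt2$.

Give the absorber on side $j$ the amplitude $r=\tan\alpha_j$. Its inverse is proportional to $\cos\alpha_j-\Sigma\sin\alpha_j$. Put $\sigma=\alpha_1+\alpha_2$ and $\gamma=\alpha_2-\alpha_1$. Applying both inverses to $|\Psi\rangle$, we find that the incoming state must be proportional to

$$\cos(\sigma+\beta)|SS\rangle+\sin(\beta-\gamma)|SL\rangle+\sin(\beta+\gamma)|LS\rangle-\cos(\sigma-\beta)|LL\rangle .\tag{14}$$

For $\tau_1=\tau_2+\pi/\Delta m$, the state (4) is proportional to

$$|LS\rangle+g|SL\rangle+R|LL\rangle+gRz_2^2|SS\rangle,\qquad R=-r_0/z_2 .\tag{15}$$

Any prescribed $R\ne0$ is obtained along a sequence of times $\tau_2\to\infty$, with correspondingly thinner regenerators. Along this sequence the last term vanishes and Eq. (3) holds. Equations (14) and (15) then agree if

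$$\sigma=\frac{3\pi}8,\qquad \tan\gamma=\frac{1-g}{1+g}\tan\beta,\qquad R=-\frac1{\sqrt2\,\sin(\beta+\gamma)} .$$

Because $0<\gamma<\pi/8$, both $\alpha_j$ lie between $\pi/8$ and $\pi/4$. Both absorbers therefore have $0<r<1$, as required. Numerically, $r=0.429$ on the left, $r=0.975$ on the right, and $R=-1.03$. This proves our second result.

*One thin regenerator and two absorbers prepare, from $\phi$ decay, states for which ideal strangeness and lifetime measurements give values arbitrarily close to*

$$\mathcal S=-\frac{1+\sqrt2}2\simeq-1.207 .\tag{16}$$

*By Tsirelson's bound, $|\langle C\rangle|\le2\sqrt2$ [4], no quantum system gives a larger violation.*

If lifetime is measured with the two-pion counter of Sec. III, $Z$ is replaced by $eZ-(1-e)$. The single-kaon averages vanish in $|\Psi\rangle$, so

$$\langle C\rangle=\frac{(1+e)^2}{\sqrt2}+(1-e)^2 .\tag{17}$$

This equals $2.80$ for $e=0.99$, an efficiency that a window $T=5\tau_S$ allows.

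## VII. The effect of $CP$ violation

Let $K_{1,2}$ be the $CP$ eigenstates, so that $|S\rangle,|L\rangle\propto(1+\varepsilon\Sigma)|K_{1,2}\rangle$. We use $\delta=\langle S|L\rangle\simeq3.3\times10^{-3}$ and $|\varepsilon|,|\eta_{\pi\pi}|\le2.24\times10^{-3}$. The operator $\Sigma$ still exchanges $|S\rangle$ and $|L\rangle$. All the preparation formulas therefore remain valid, apart from a factor $(1-\delta^2)^{-1/2}$ in Eqs. (1) and (4).

We describe a counter by a linear map $D$ with $\|D\|\le1$, whose click probability in a state $\chi$ is $\|D\chi\|^2$. For the two-pion counter,

$$\|D|L\rangle\|\le|\eta_{\pi\pi}|\sqrt{\Gamma_ST}.\tag{18}$$

### The test with strangeness measurements

Take $T=5\tau_S$ and $e=0.99$. Equation (18) gives $\|D|K_2\rangle\|\le0.0073$. In the $CP$ basis, the off-diagonal entries of $D^\dagger D-e|K_1\rangle\langle K_1|$ are then at most $0.0073$ in modulus, and the diagonal entries are below $10^{-4}$. Each lifetime observable changes by less than $0.015$ in norm, and $C$ by less than $0.06$.

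The prepared state differs from the ideal one by the factor $(1+\varepsilon\Sigma)\otimes(1+\varepsilon\Sigma)$. The sine of the angle between the two states is at most $0.0045$. This changes $\langle C\rangle$ by at most $4\sqrt2\times0.0045<0.03$. Equation (17) thus gives

$$\langle C\rangle\ge2.71 ,$$

which still exceeds the ideal value (12) of the earlier proposal.

### The test without strangeness measurements

For thin slabs, the decays (18) overwhelm the signal of Sec. V, so the arrangement must be changed. Remove the fixed regenerator, and place the removable slabs at unequal distances, as in Ref. [9]: $\tau_2=\tau_1+\Delta$. Up to a phase, the ready state is

$$\sqrt N\,\big(|SL\rangle-\theta|LS\rangle\big),\qquad \theta=z(\Delta),\qquad N=\frac{e^{-\Gamma_S\tau_1-\Gamma_L\tau_2}}{2(1-\delta^2)} .$$

We impose $\theta=r_1r_2$. On the left, a click is now the detection of a kaon that is still undecayed a time $T_1$ after the slab. For such a counter, $\|D|S\rangle\|\le e^{-\Gamma_ST_1/2}$. On the right we consider two options.

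**(a)** A click is a two-pion decay, as before.

**(b)** The ready signal also requires a detected small-angle scattering, just before the slab, with opposite amplitudes for $K^0$ and $\bar K^0$. One-photon exchange with an electron has this property [19]. The scattering applies $\Sigma$, giving $|SS\rangle-\theta|LL\rangle$, and multiplies $N$ by its probability. The right counter is then of the same kind as the left one.

In both cases the state has the form $|00\rangle-\theta|11\rangle$. Here $|1\rangle$ is the mass eigenstate that the counter is meant to detect, and $|0\rangle$ is the other one. Define

$$u_j=D_j|1\rangle,\qquad w_j=D_j|0\rangle,\qquad e_j=\|u_j\|^2,\qquad \xi_j=\|w_j\|/|\theta| .$$

Assume $\xi_j\le1$ and $\rho\equiv\max_j|r_j|\le0.1$, and put $s=\xi_1+\xi_2$. Omitting $\sqrt N$ and the factors $\sqrt{t_j}$, the double-click amplitudes are

$$\begin{aligned}
(\mathrm{out},\mathrm{out}):\quad&-\theta u_1u_2+w_1w_2,\\
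(\mathrm{in},\mathrm{out}):\quad&-\theta u_1u_2+w_1w_2+r_1u_1w_2-\theta r_1w_1u_2,\\
(\mathrm{out},\mathrm{in}):\quad&-\theta u_1u_2+w_1w_2+r_2w_1u_2-\theta r_2u_1w_2,\\
(\mathrm{in},\mathrm{in}):\quad&(r_1-\theta r_2)u_1w_2+(r_2-\theta r_1)w_1u_2+(1-\theta^2)w_1w_2 .
\end{aligned}$$

Products of vectors are tensor products. In the last line the term $(r_1r_2-\theta)u_1u_2$ has cancelled. We use $\|u_j\|\le1$, $|\theta|\le\rho^2$ and $\|w_1w_2\|\le\frac12\rho^2s|\theta|$ to make three estimates.

- In the first three lines, the terms other than $-\theta u_1u_2$ have total norm at most $(1+\frac32\rho+\rho^2)\rho s|\theta|\le1.16\,\rho s|\theta|$. They lower the sum of the three probabilities by at most $2.32\,N\rho s|\theta|^2$.
- The fourth line has norm at most $1.07\,\rho s|\theta|$. Since $\rho s\le0.2$, its probability is at most $0.23\,N\rho s|\theta|^2$.
- The single-click amplitude with the slab out is $w_j|0\rangle-\theta u_j|1\rangle$, where the kets refer to the other kaon. Hence $P_j(\mathrm{out})\le N|\theta|^2(e_j+\xi_j^2+2\delta\xi_j)$.

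Taking $x=y=\mathrm{out}$ in the definition of $J$, we obtain

$$J_{QM}\ge N|\theta|^2\Big[e_1e_2(1+t_1+t_2)-e_1-e_2-\xi_1^2-\xi_2^2-(3\rho+2\delta)s\Big].\tag{19}$$

This bound includes $CP$ violation, all decay modes and absorption in the slabs. For $t_j\to1$, $\xi_j\to0$ and equal efficiencies, the threshold is again $2/3$. The bracket does not depend on $\tau_1$, so Eq. (3) can always be met by increasing $\tau_1$, at the cost of rate.

Option (a) needs strong regenerators. Take $|r_j|=0.1$, which requires $\Delta\simeq9.2\tau_S$ and $\arg r_j\simeq-55^\circ$. Take $t_j=0.85$, which Eq. (2) allows. With $T_1=16\tau_S$ and $T_2=3\tau_S$, one has $\xi_1\le0.034$ and $\xi_2\le0.39$. Detectors of 95% efficiency give $e_1\simeq0.92$ and $e_2\simeq0.90$, so that

$$J_{QM}\ge0.13\,N|\theta|^2>0 .$$

For $p\bar p$ annihilation, $\tau_1=1.5\tau_S$ satisfies Eq. (3), and $J_{QM}$ exceeds $10^{-6}$ per produced pair. Such a slab is, however, denser than ordinary matter.

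Option (b) works with thin slabs of any regenerating material. For equal slabs, successive solutions of $z(\Delta)=r^2$ differ in modulus by the factor $g^2\simeq1.3\times10^{-3}$. One of them therefore has $10^{-7}\le|\theta|\le10^{-4}$, and hence $\rho\le10^{-2}$.

With $T_j=37\tau_S$ one has $\xi_j\le0.093$, and a $K_L$ survives with probability $0.937$. Detectors of 80% efficiency give $e_j\simeq0.75$. For $t_j\ge0.9$,

$$J_{QM}\ge0.05\,N|\theta|^2>0 .$$

The price is a very rare ready signal. Moreover, any scattering amplitude common to $K^0$ and $\bar K^0$ adds to $w_2$, so its relative size must be small compared with $|\theta|$.

## VIII. Conclusions

We have shown in two ways that kaon pairs from $\phi$ decay contradict local realism, with no hypothesis on decayed or undetected kaons.

The first approach removes the strangeness measurement, whose low efficiency was the main obstacle to earlier tests. Neglecting $CP$ violation, thin slabs and two-pion counters suffice at every efficiency above $2/3$. With $CP$ violation, Eq. (19) gives a violation either with strong regenerators or with thin slabs and one detected scattering.

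The second approach keeps the measurements of Ref. [11] and changes the preparation. One absorber takes $\mathcal S$ from $-1.14$ to $-1.196$. Two absorbers take it to the quantum limit, $-1.207$.

These are results of principle. They rely on fast switching and an essentially perfect ready signal, and they need either very dense matter or very large samples. We do not claim that an existing facility can perform the tests.
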